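\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\TKh}{\mathrm{TKh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dif}{\partial}
\newcommand{\stmod}{H\text{-}\underline{\mathrm{mod}}}

\title{A simpler construction of colored Khovanov homology\\ at prime roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the theorem of Qi, Robert, Sussan and Wagner that Khovanov homology colored by
tilting modules is a functorial $p$-DG categorification of the colored Jones polynomial at a
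$2p$th root of unity. Their $p$-differential turns out to be a linear combination of dots. The
proof needs neither the $\mathfrak{sl}(2)$-action on foams nor any formula for the tilting
idempotents.
\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kho00} has a finite-dimensional
colored version built from cables \cite{Kho05,BW}. To specialize such a theory at a root of
unity one looks, following \cite{Kho16}, for an action of $H=\Bbbk[\dif]/(\dif^p)$ over a
field $\Bbbk$ of characteristic $p$. Qi, Robert, Sussan and Wagner \cite{QRSW} recently found
such actions $\dif_c$, indexed by $c\in\Bbbk$. We give a simpler proof of their main theorem.

\begin{thm*}
Let $p>2$. There is a functor $\TKh^{\dif_c}$ from colored framed oriented links in
$\mathbb R^3$ and their cobordisms to the bounded derived category of graded $H$-modules, and
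hence to the stable category and to bigraded vector spaces, with the following properties.
\begin{enumerate}
\item For colors $\mathbf n=(n_1,\dots,n_r)$, the object $\TKh^{\dif_c}(L_{\mathbf n})$ is the
summand of the Khovanov complex of the antiparallel cable $L^{\mathbf n}$, with its
$p$-differential $\dif_c$, cut out by Temperley--Lieb idempotents whose images are the tilting
modules $T(n_i)$.
\item Its class in the Grothendieck ring of the stable category is the Jones polynomial of $L$
colored by the characters of the $T(n_i)$, at a $2p$th root of unity. This is the standard
colored Jones polynomial if all $n_i<p$. It vanishes if some $n_i\ge p-1$.
\end{enumerate}
\end{thm*}

Like \cite{QRSW}, we start from the functoriality of ordinary Khovanov homology and from
movie presentations of framed cobordisms. The rest of the argument changes in three places.
\begin{itemize}
\item In \cite{QRSW}, the differential and its invariance are imported from the theory of
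$\mathfrak{sl}(2)$-actions on foams and link homology \cite{QRSW2,QRSW3}. We write $\dif_c$ as
a sum of dots, which is visibly a $p$-nilpotent chain map. Invariance and functoriality then
follow together, because the homology of an unlink lies in a single homological degree. No
Reidemeister map is computed.
\item The idempotents of \cite{QRSW} come from the diagrammatic recursion of \cite{STWZ}, see
also \cite{BLS}. We take orthogonal projections and use Donkin's tensor product formula.
\item We check no colored movie moves, and appeal instead to the classification of
two-dimensional TQFTs. This step is longer than its counterpart in \cite{QRSW} because it also
covers the exchange of two distant saddles. That move is not discussed there, and it is not
automatic (Example~\ref{ex:bad}).
\end{itemize}

Several of the ideas have earlier sources. Dots act on Khovanov complexes by \cite{Kho03,HN},
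and Nahm \cite{Nah} made this action functorial in a derived category over $\mathbb F_2$. Our
argument in Section~\ref{sec:unc} adapts Bar-Natan's method of simple tangles \cite{BN}, using
the description of equivariant morphisms by Hom complexes found in \cite[Section 2]{QRSW3}.
The skein modules in Section~\ref{sec:col} are those of Asaeda and Frohman \cite{AF}, and
Lemma~\ref{lem:skein}(ii) extends Russell's normal form for the solid torus \cite{Rus}, see
also \cite{HRW}.

\section{Background}

\subsection{\texorpdfstring{$p$}{p}-DG theory}

Fix a field $\Bbbk$ of characteristic $p>2$ and $c\in\Bbbk$. In the Hopf algebra $H$, the
generator $\dif$ is primitive of degree $2$. Let $\D$ be the bounded derived category of
finite-dimensional graded $H$-modules, with morphisms of any $q$-degree allowed. It is
symmetric monoidal under $\otimes_\Bbbk$, and its idempotents split \cite{BS}. The stable
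category $\stmod$ is a quotient of $\D$ \cite{Ric}. The class of a complex in
\[
K_0(\stmod)=\mathbb O_p:=\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2p-2})
\]
is the image of its graded Euler characteristic $\chi$ \cite{Kho16}. Evaluation at a $2p$th
root of unity means passage to $\mathbb O_p$.

\subsection{Tilting modules}

Let $G$ be the algebraic group $\mathrm{SL}(2)$, let $V$ be its natural module, and write
$M^{(1)}$ for the Frobenius twist of $M$. Let $\Gamma$ be the commutative algebra spanned by
the divided powers $f^{(j)}$ of the lowering operator. The Weyl module $W(n)$ is generated over
$\Gamma$ by its highest weight vector. We use the following facts from \cite{Don} and
\cite[II.E]{Jan}.

Tilting modules are closed under tensor products and summands, and the indecomposable ones
$T(n)$ are classified by their highest weights. One has $T(n)=W(n)$ for $n<p$ and for
$n=2p-1$. For $0<r<p$, the module $T(p-1+r)$ has two Weyl factors, $W(p-1\pm r)$. Donkin's
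formula reads
\begin{equation}\label{eq:donkin}
T(p-1+r+pm)\cong T(p-1+r)\otimes T(m)^{(1)}\qquad(0\le r<p,\ m\ge0).
\end{equation}

Let $A=\Bbbk[x]/(x^2)$ be the Frobenius algebra with trace $\epsilon(1)=0$, $\epsilon(x)=1$.
The Temperley--Lieb category $\TL$ with circle value $2$ acts on the powers $A^{\otimes n}$:
a cap is $a\otimes b\mapsto\epsilon(ab)$ and a cup is $1\otimes x+x\otimes1$. Identify the
$j$th factor of $A^{\otimes n}$ with $V$ so that $1$ has highest weight and
$f\cdot1=(-1)^jx$. Each cap is then the symplectic form up to sign. Hence
$\Hom_\TL(m,n)=\Hom_G(A^{\otimes m},A^{\otimes n})$ \cite{DCP}, and the additive Karoubi
envelope of $\TL$ is the category of tilting modules.

\subsection{Foams and dots}\label{sec:foams}

An oriented tangle diagram $T$ has a complex $[T]$ of non-equivariant $\mathfrak{gl}(2)$-webs
and foams. A crossing of sign $s$ has two resolutions: the oriented one, placed in homological
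degree $0$ with shift $q^{-s}$, and one with a thick edge. The construction respects planar
gluing, and tangle cobordisms induce homotopy classes of chain maps, functorially
\cite{Bla,ETW}. For a link diagram $D$, taking state spaces gives the Khovanov complex
$\CKh(D)$. We need three standard properties.
\begin{enumerate}
\item[(K1)] A dot at a point $P$ of $T$ is a chain endomorphism $x_P$ of $[T]$ of $q$-degree
$2$. Dots commute and square to zero. Dots on the same strand are homotopic. At a trivalent
vertex, the dots on the left and right thin edges satisfy $x_l+x_r=0$.
\item[(K2)] An isolated circle contributes a tensor factor $q^{-1}A$, on which birth, death
and dot act by the unit, $\epsilon$ and $x$. (This fixes the sign of the dot. The other sign
replaces $\dif_c$ by $-\dif_c$ and gives isomorphic complexes.)
\item[(K3)] Up to a $q$-shift, the complex $\Hom([T],[T'])$ is $\CKh(\overline T\cup T')$,
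where $\overline T$ is the reflection of $T$ with reversed orientation.
\end{enumerate}

\subsection{Framed cobordisms}

We use the presentation of Beliakova and Wehrli \cite{BW}, \cite[Section 5.4]{Weh}. A framed
link is drawn as a diagram with \emph{signed points}, each of which adds a full twist of that
sign to the blackboard framing. A point of sign $s$ shifts the complex by $q^{-2s}$, as a curl
of sign $s$ does.

Every framed cobordism is a movie of planar isotopies and \emph{elementary moves}. These are
births, deaths, saddles, the second and third Reidemeister moves, the first Reidemeister move
with the curl accompanied by a point of opposite sign, the creation or cancellation of two
adjacent opposite points, and the slide of a point through a crossing. Movies of isotopic
framed cobordisms are related by exchanges of distant moves and by local \emph{movie moves}.
The latter are the Carter--Saito moves with signed points inserted, together with moves that
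only alter the paths of the signed points.

Over the disk in which any of these moves takes place, the surface consists of unknotted disks
at different heights. The only feature of the list that we use is the following consequence.
\begin{enumerate}
\item[(U)] If $T$ and $T'$ are the first and last tangles of an elementary move or of a movie
move, then $\overline T\cup T'$ is an unlink.
\end{enumerate}

\section{Uncolored link homology at a root of unity}\label{sec:unc}

\subsection{The derivation as a sum of dots}

At a crossing $v$ of sign $s_v$, let $a$ and $b$ be the incoming left and right edges, and let
$a'$ be the outgoing edge that continues $a$. Write $s_P$ for the sign of a signed point $P$.
For a tangle diagram $T$, put $\kappa=c-\frac12$ and
\begin{equation}\label{eq:dif}
\dif_T=-\sum_v\Big(\frac{s_v}2\,(x_a+x_b)+\kappa\,(x_a-x_{a'})\Big)-\sum_Ps_P\,x_P .
\end{equation}
This is a chain map. It satisfies $\dif_T^p=0$, since the dots commute and square to zero and
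the characteristic is $p$. For a link diagram $D$ we obtain an object $\CKh^{\dif_c}(D)$ of
$\D$. The next lemma is needed only to identify it with the object studied in \cite{QRSW}.

\begin{lem}\label{lem:inner}
If $D$ has no signed points, then $\dif_D$ is the differential $\dif_c$ of \cite{QRSW}.
\end{lem}

\begin{proof}
Let $\bar c=1-c$. By definition, $\dif_c$ is the derivation on foams that multiplies the digon
cup, digon cap, zip and unzip by
\[
-(cx_l+\bar cx_r),\qquad-(\bar cx_l+cx_r),\qquad\bar cx_l+cx_r,\qquad cx_l+\bar cx_r,
\]
and kills the other basic foams. It acts on the state space of a web, which is spanned by foams
out of the empty web. On the oriented resolution of a crossing this action is twisted, by
adding $-(cx_l+\bar cx_r)$ if $s_v=1$ and $\bar cx_l+cx_r$ if $s_v=-1$.

By (K1), the multiplier is $-2\kappa x_l$ for the digon cup and the zip, which create two
vertices, and $2\kappa x_l$ for the digon cap and the unzip, which remove two. For a web
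$\omega$ put $\theta_\omega=-\kappa\sum x_l$, summed over its vertices. Then
$\dif_c(F)=\theta_{\omega'}F-F\theta_\omega$ for every basic foam
$F\colon\omega\to\omega'$, and hence for every foam. So the untwisted action on the state space
of $\omega$ is $\theta_\omega$.

Now consider the term of $v$ in \eqref{eq:dif}. On the thick resolution, $x_a+x_b=0$ and
$-x_{a'}$ is the dot on the outgoing left edge, so the term is the contribution of the two
vertices to $\theta_\omega$. On the oriented resolution, $x_{a'}=x_b$ and the term is the twist.
\end{proof}

\subsection{Functoriality}

\begin{thm}\label{thm:unc}
$\CKh^{\dif_c}$ is a functor from framed oriented links and dotted framed cobordisms to $\D$.
It induces the usual maps on homology.
\end{thm}

\begin{proof}
It suffices to work with diagrams and movies. Let $H$ act on $\Hom([T],[T'])$ by
$\dif\phi=\dif_{T'}\phi-\phi\,\dif_T$. Composition is $H$-linear. So is planar gluing, because
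\eqref{eq:dif} is a sum of local terms. Call a morphism $\Bbbk\to\Hom([T],[T'])$ in $\D$ a
\emph{lift} of the homotopy class that it picks out. Lifts can be composed and glued. If $D'$
is obtained from a link diagram $D$ by replacing $T$ with $T'$, a lift gives a morphism
\[
\CKh^{\dif_c}(D)\longrightarrow\Hom([T],[T'])\otimes\CKh^{\dif_c}(D)
\longrightarrow\CKh^{\dif_c}(D')
\]
in $\D$. This respects composition, and lifts in disjoint disks give commuting morphisms.

Suppose that $\overline T\cup T'$ is an unlink. By (K3), $\Hom([T],[T'])$ has homology only in
degree $0$, so it is isomorphic in $\D$ to that homology. Since $H$-modules form a full
subcategory of $\D$, \emph{every homotopy class killed by $\dif$ has exactly one lift.}

The class of each elementary move is killed by $\dif$. For births, deaths and saddles,
$\dif_T$ and $\dif_{T'}$ are zero. For the other moves, use (K1) to slide the dots in
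\eqref{eq:dif} to one endpoint of each strand, where they commute with all foams. A strand
collects the coefficient $-s_v/2$ each time it passes through a crossing $v$, and $-s_P$ from
each of its signed points. This total is the same before and after the move.

By (U), each elementary move therefore has a unique lift, and we assign this lift to it. Planar
isotopies and dots are already $H$-linear. The two sides of a movie move give lifts of the same
homotopy class, by ordinary functoriality. By (U) and uniqueness, these lifts are equal. The
same reasoning lets a dot pass a crossing or an elementary move.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\ell_{ij}$ be the linking matrix of $L$, with the framings on the diagonal, and let $x_i$
be a dot on the $i$th component. By \eqref{eq:dif}, $\dif_c$ acts on homology as
$-\sum_{i,j}\ell_{ij}x_i$, for every $c$. On the $(2,n)$-torus knot with blackboard framing
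this is $-nx$. This accounts for the two cases $p\mid n$ and $p\nmid n$ in
\cite[Section 3.2]{QRSW}.
\end{example}

\section{Colored link homology at a root of unity}\label{sec:col}

\subsection{Tilting idempotents}

A functorial theory assigns a Frobenius algebra to the colored unknot. We choose the
idempotents with this in mind.

\begin{prop}\label{prop:idem}
For each $n\ge0$ there is an idempotent $E_n\in\mathrm{End}_\TL(n)$ with image $T(n)$ such
that the structure maps of the Frobenius algebra $A^{\otimes n}$, composed with $E_n$ on all
inputs and outputs, make this image a commutative Frobenius algebra.
\end{prop}

\begin{proof}
We may take $\Bbbk=\mathbb F_p$. Let $g\mapsto g^*$ be the anti-automorphism of $G$ that
exchanges the two diagonal entries. Call a commutative Frobenius algebra $R$ with a $G$-module
structure \emph{admissible} if $1$ spans its highest weight space, the product is
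$\Gamma$-bilinear, and the pairing $\langle a,b\rangle=\epsilon(ab)$ satisfies
$\langle ga,b\rangle=\langle a,g^*b\rangle$. The last condition implies that only opposite
weights pair nontrivially. So $\epsilon$ is supported on the lowest weight line and is unique
up to a scalar. The algebra $A$ is admissible, and the two signs $f\cdot1=\pm x$ give
isomorphic structures. Tensor products and Frobenius twists of admissible algebras are
admissible.

Suppose that a submodule $N\subset R$ contains $1$ and is nondegenerate for the pairing. Then
$N^\perp$ is a submodule, so the orthogonal projection $E$ onto $N$ is $G$-linear. Give $N$ the
product $a*b=E(ab)$. It is commutative, unital and $\Gamma$-bilinear, and
$\langle a*b,d\rangle=\epsilon(abd)$ for $a,b,d\in N$. Thus $N$ is admissible as soon as $*$ is
associative. In that case we write $R\succeq R'$ for any $R'$ isomorphic to $N$ as a module and
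algebra. The relation $\succeq$ is transitive, and it is preserved by tensor products and
Frobenius twists.

It is enough to show that $A^{\otimes n}\succeq T(n)$ for some product on $T(n)$. The
projection $E$ then lies in $\mathrm{End}_\TL(n)$, and the coproduct of its image, being adjoint
to $*$, is the coproduct of $A^{\otimes n}$ followed by $E\otimes E$.

\emph{Claim. If $R$ is admissible and tilting, with highest weight $n\le2p-1$, then
$R\succeq T(n)$.}

Choose a summand $N\cong T(n)$ of $R$. It contains the weight lines $\pm n$. Let $N^\vee$ be
its dual, with $G$ acting through $g^*$. This is an indecomposable summand of $R^\vee\cong R$
of highest weight $n$, so $N^\vee\cong T(n)$. The pairing gives a map $N\to N^\vee$ that is
nonzero in weight $n$. An endomorphism of $T(n)$ is nilpotent or invertible, so $N$ is
nondegenerate. Since $N$ has at most two Weyl factors, it is generated over $\Gamma$ by $1$ and
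one further element $u$. The associator of $*$ is $\Gamma$-trilinear. It vanishes when an
argument is $1$, and it vanishes on $(u,u,u)$ by commutativity. This proves the claim.

The claim settles $n<p$. In particular $A^{\otimes(p-1)}\succeq\St:=T(p-1)$. It also gives
$\St\otimes A^{\otimes p}\succeq T(2p-1)$. This last module is generated over $\Gamma$ by $1$,
so it has only one $\Gamma$-bilinear product with unit $1$. By \eqref{eq:donkin} we conclude
that $\St\otimes A^{\otimes p}\succeq\St\otimes A^{(1)}$. Now let $n=p-1+r+pm$ with
$0\le r<p$. Apply the last relation $m$ times, then the claim and induction on $n$:
\[
A^{\otimes n}\succeq\St\otimes A^{\otimes r}\otimes A^{\otimes pm}
\succeq\St\otimes A^{\otimes r}\otimes(A^{\otimes m})^{(1)}
\succeq T(p-1+r)\otimes T(m)^{(1)}\cong T(n).\qedhere
\]
\end{proof}

For $n<p$ the summand $T(n)$ and its complement are unique, so $E_n$ is the Jones--Wenzl
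projector.

\subsection{Cabled surfaces}

Let $\Sigma$ be a compact oriented surface and $I=[0,1]$. The skein module $S(\Sigma)$ is
spanned by compact dotted surfaces properly embedded in $\Sigma\times(0,1)$, up to isotopy
relative to the boundary, modulo Bar-Natan's relations:
\begin{itemize}
\item a sphere bounding a ball is $0$, or $1$ if it has one dot, and two dots on a component
give $0$;
\item a surface equals the result of compressing it along a disk, summed over the two ways of
putting a dot on one of the two new disks.
\end{itemize}
These relations hold in the TQFT $Z$ of $A$, so $Z$ is defined on $S(\Sigma)$.

A \emph{sheet} over a subsurface $P\subset\Sigma$ is a copy $P\times\{t\}$. Call a surface
\emph{layered} if there are disjoint annuli in $\Sigma$, including a collar of each boundary
circle, such that the surface is $S^1\times(\text{crossingless diagram})$ over each annulus and
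a union of sheets over each complementary piece. For connected $\Sigma$, call it
\emph{standard} if the only annuli are the collars and each component is either a copy of
$\Sigma$, still called a sheet, or a boundary-parallel annulus, called a \emph{cup}. Dots are
allowed throughout.

We need one move, which we call \emph{unfolding}. Suppose that two adjacent sheets over a
connected subsurface $P$ are joined by a fold along one boundary circle of $P$. Push the fold
across $P$. What remains of $P$ is a collar of its other boundary circles, or a disk if there
are none, with bands attached. Each band carries a tube, which we compress. We get a
combination of dotted versions of the surface in which the two sheets are replaced by folds
along the other boundary circles of $P$.

\begin{lem}\label{lem:skein}
Let $\Sigma$ be connected.
\begin{enumerate}
\item[(i)] Every layered surface is a combination of standard ones. Its class in $S(\Sigma)$
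is therefore fixed by all orientation-preserving diffeomorphisms of $\Sigma$ relative to the
boundary.
\item[(ii)] If $\Sigma$ is planar with nonempty boundary, then $Z$ is injective on the span of
the layered surfaces with a given boundary.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Circles in the diagrams give tori, which compress to scalars, innermost first. If a diagram
joins two sheets on the same side of its annulus, unfold an innermost such pair. This gives
layered surfaces with fewer sheets. When no such pair is left, the interior diagrams are
identities and the surface is standard. A diffeomorphism that fixes the collars carries each
component of a standard surface to itself.

(ii) Call a standard surface \emph{reduced} if it has at most one dot per component and its
dotted components all border the region containing $\Sigma\times\{0\}$. We show that reduced
surfaces span, and that their values under $Z$ are linearly independent.

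Suppose that a dot lies on a component $Q$ not bordering that region, and write the surface as
$x_QF$. Let $Q'$ be the nearest component that separates $Q$ from $\Sigma\times\{0\}$. After an
isotopy, $Q$ and $Q'$ are adjacent sheets over a subsurface $P$. Here $P$ is the complement of
the collars if $Q$ is a sheet, and an annulus in a collar if $Q$ is a cup. Now $(x_Q+x_{Q'})F$
is $F$ with a tube between these sheets, that is, with a fold along a small circle in $P$.
Unfolding gives
\[
x_QF=-x_{Q'}F+(\text{dotted versions of a standard surface }F').
\]
If $Q$ is a sheet, $F'$ has two sheets fewer. If $Q$ is a cup with ends at heights $b<b'$, then
$Q'$ has an end at a height $a<b$ over the same boundary circle. In $F'$ a cup joins $a$ to
$b$, and $b'$ takes the place of $a$ in $Q'$. So every term on the right is smaller than $x_QF$
in the lexicographic order given by the number of sheets, the sum of the heights of the upper
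ends of the cups, and the total distance of the dots from $\Sigma\times\{0\}$, counted in
components crossed. Hence reduced surfaces span.

Order the boundary circles of our surfaces first by the component of $\dif\Sigma$ below them,
and then by increasing height. Encode the factor $A$ of the $j$th circle by $1\mapsto z_j$,
$x\mapsto1$. Under $Z$, a planar component becomes the sum of its variables $z_j$ if it has no
dot, and $1$ if it has one. In the lexicographic order with $z_1>z_2>\cdots$, the leading
monomial of a reduced surface is thus the product of the first variables of its undotted
components.

This monomial determines the surface. Over each component of $\dif\Sigma$, read the circles
upwards, writing an opening bracket if the variable occurs and a closing bracket otherwise. The
matched pairs are exactly the undotted cups, since all components inside a cup or above a sheet
are undotted. The unmatched opening brackets count the undotted sheets. At most one sheet is
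dotted, and the parity of the number of circles over a component of $\dif\Sigma$ tells whether
there is one. Among the circles not on undotted cups, the sheets occupy the highest, and dotted
cups join the others in consecutive pairs. So the leading monomials are distinct, and
independence follows.
\end{proof}

Let $\Sigma$ now be an abstract cobordism with colored components. Decompose it into layers,
each consisting of cylinders and at most one disk or pair of pants. Over a component of color
$n$ take $n$ sheets, and insert $S^1\times E_n$ along every boundary circle and every cutting
circle. Call the result $z_\Sigma\in S(\Sigma)$.

\begin{prop}\label{prop:z}
The element $z_\Sigma$ does not depend on the decomposition. Consequently it is natural under
diffeomorphisms relative to the boundary, and
$z_{\Sigma'\circ\Sigma}=z_{\Sigma'}\circ z_\Sigma$.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is connected, of color $n$. By Proposition~\ref{prop:idem},
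$Z(z_\Sigma)$ is the value on $\Sigma$ of the TQFT of the Frobenius algebra
$\mathrm{im}\,E_n$, composed with the inclusions and projections. This does not depend on the
decomposition. If $\Sigma$ is planar with nonempty boundary, Lemma~\ref{lem:skein}(ii) finishes
the proof.

In general we use the presentation of the two-dimensional cobordism category
\cite[Section 1.4]{Koc}. It says that two decompositions are related by three kinds of steps.
The first is a diffeomorphism of $\Sigma$ relative to the boundary, which is covered by
Lemma~\ref{lem:skein}(i). The second is an insertion of cylinders or an exchange of disjoint
pieces, which is covered by $E_n^2=E_n$. The third is a (co)unit, (co)associativity,
(co)commutativity or Frobenius relation. Each of these takes place in a planar subsurface with
nonempty boundary.
\end{proof}

\subsection{Functoriality}

Let $\Sigma\subset\mathbb R^3\times[0,1]$ be a framed cobordism. Thicken it along the first
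framing vector to a hypersurface $\Sigma\times I$. The second vector is normal to this
hypersurface, so it frames every surface $F\subset\Sigma\times(0,1)$. Every loop in
$\Sigma\times I$ can be pushed into $\Sigma\times\{0\}$, so the complement of $F$ has a
checkerboard coloring. Use it to orient $F$, so that sheets alternate and the lowest is
oriented like $\Sigma$. Theorem~\ref{thm:unc} now gives a morphism $\CKh^{\dif_c}(F)$ in $\D$.

This assignment factors through $S(\Sigma)$. Indeed, the framing of $F$ extends over any
compressing disk or ball in $\Sigma\times I$. After an isotopy, the neck or sphere therefore
appears in the movie as a small isolated circle without signed points. By (K2), the relations
become identities in a tensor factor $A$ that is not involved in \eqref{eq:dif}.

\begin{proof}[Proof of the main theorem: the functor and property 1]
For a colored link $L_{\mathbf n}$, the morphism $\CKh^{\dif_c}(z_{L\times[0,1]})$ is an
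idempotent of $\CKh^{\dif_c}(L^{\mathbf n})$. Define $\TKh^{\dif_c}(L_{\mathbf n})$ to be its
image in $\D$, and put
\[
\TKh^{\dif_c}(\Sigma)=\CKh^{\dif_c}(z_\Sigma).
\]
An isotopy of framed cobordisms extends to their thickenings. By Proposition~\ref{prop:z} and
Theorem~\ref{thm:unc}, this morphism is an isotopy invariant and respects composition. So
$\TKh^{\dif_c}$ is a functor. On an elementary cobordism it is the map of the cable with
idempotents on both sides, which is the formula used in \cite{QRSW}.

More generally, inserting arbitrary Temperley--Lieb diagrams along $L\times[0,1]$ makes
$\mathbf m\mapsto\CKh^{\dif_c}(L^{\mathbf m})$ a multilinear functor $\TL^r\to\D$. As
idempotents split in $\D$, it extends to a multi-additive functor $\Phi_L$ on $r$-tuples of
tilting modules, and
\[
\TKh^{\dif_c}(L_{\mathbf n})\cong\Phi_L\big(T(n_1),\dots,T(n_r)\big).
\]
Thus all idempotents with images $T(n_i)$ cut out isomorphic objects. By
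Lemma~\ref{lem:inner}, our object is the one defined in \cite{QRSW}.
\end{proof}

\subsection{Euler characteristic}

The colored Jones polynomial $J(L;-,\dots,-)$ is the multilinear function of $r$ characters
of $G$ whose value on $(V^{\otimes m_1},\dots,V^{\otimes m_r})$ is the framed Jones polynomial
$\chi(\CKh(L^{\mathbf m}))$, compare \cite{Kho05,BW}. It is the Reshetikhin--Turaev invariant,
up to a framing monomial that depends on the colors only through their parities.

\begin{proof}[Proof of property 2]
The classes of the $V^{\otimes m}$ form a basis of the split Grothendieck group of tilting
modules, by triangularity. The multilinear functions $\chi\circ\Phi_L$ and $J$ agree on this
basis, so
\[
\chi\big(\TKh^{\dif_c}(L_{\mathbf n})\big)=J\big(L;T(n_1),\dots,T(n_r)\big).
\]
If all $n_i<p$, then $T(n_i)=W(n_i)$ and this is the standard colored Jones polynomial.

The character of $T(p-1+j)$ for $0<j<p$ is $t^j+t^{-j}$ times that of $W(p-1)$. By
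\eqref{eq:donkin}, the character of $W(p-1)$ therefore divides that of $T(n_i)$ whenever
$n_i\ge p-1$. In that case $J$ is an integer combination of invariants of cables that have a
component colored by $W(p-1)$. Cutting this component open shows that each is a multiple of
its quantum dimension $q^{1-p}(1+q^2+\dots+q^{2p-2})$, see \cite[Section 3]{KM}. This is zero
in $\mathbb O_p$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:bad}
The objects do not depend on the choice of idempotents, but functoriality does. Let $p=3$ and
let $e_1,e_2$ be the cup-cap generators of $\mathrm{End}_\TL(3)$. Then $E=1-e_1e_2$ is an
idempotent with image $\ker e_2\cong V\otimes T(2)\cong T(3)$. Its adjoint is $E^*=1-e_2e_1$.

Start with an unknot, create a circle, split it, merge one half with the unknot, and cap off
the merged circle. This movie presents the identity cobordism. With $E$ inserted at every
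stage it gives
\[
EE^*E=E-(e_1+e_2+e_1e_2+e_2e_1)\ne E.
\]
With the two saddles in the other order it gives $E$. So it is not enough that the idempotent
be the identity plus terms containing caps, which is the property used in
\cite[Section 4.2]{QRSW}. The idempotent $E$ is not the one chosen there, and the example does
not contradict their theorem. It shows that an input such as Proposition~\ref{prop:idem} is
needed.
\end{example}

\end{document}
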